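\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\S{\mathbb S}
\def\a{\alpha}
\def\zb{\bar z}
\def\pa{\partial}
\def\dd{{\rm d}}
\def\ee{{\rm e}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Wr}{Wr}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniform Approximation by Closed Willmore Surfaces\\ in the $2m$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Willmore equation restricts the rough shape of a closed
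surface. In even dimension $n\ge4$ it does not. Every continuous map from a
compact Riemann surface to $\S^n$ is a uniform limit of conformal Willmore
immersions, and of embeddings if $n\ge6$. A Lipschitz map can be approximated
with bounded gradient and with error $O(W^{-1/2})$, where $W$ is the Willmore
energy; this order is optimal. The approximating surfaces are adjoint
transforms, in the sense of Ma, of meromorphic curves in $\C^m$. As an
application we find Willmore immersions in prescribed homotopy classes of
conformally flat manifolds. In $\S^3$ the approximation theorem is false.
\end{abstract}

\section{Introduction}

The equation of a surface class usually leaves traces on the global shape of
its members. Minimal surfaces obey a maximum principle, and a uniform limit of
conformal minimal immersions is again conformal and harmonic. Willmore surfaces
satisfy an elliptic equation of fourth order, and much of what is known about
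the closed ones points to a similar rigidity. Willmore 2-spheres come from
algebraic data and have been classified in $\S^3$, $\S^4$ and $\S^5$
\cite{Bryant,Ejiri,Montiel,MWW}. A classification in $\S^n$ by Ma, Pedit and
Wang is reported in \cite{Tori}. Under a bound on the energy, the equation
passes to weak limits away from finitely many points \cite{Riviere}.

This paper is about the global existence problem when the energy is left free.
Let $M$ be a compact Riemann surface. \emph{Which continuous maps $M\to\S^n$
are uniform limits of conformal Willmore immersions? For a curved target, which
homotopy classes contain a Willmore immersion?}

Several earlier results bear on these questions. If no equation is imposed,
every conformal type is realized near any embedded surface of the same genus in
$\R^3$, by Garsia \cite{Garsia}. Bryant \cite{Bryant82} and Hano \cite{Hano}
showed that every $M$ has a conformal minimal, hence Willmore, immersion into
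$\S^{2m}$, with no control of its shape. The approximation theorems of
Alarc\'on, Forstneri\v c and L\'arusson \cite{AFL} start from a map which
already solves the equation on a part of the surface. Homotopy classes were
studied by Mondino and Rivi\`ere \cite{MR}. In any compact Riemannian manifold
they represent each non-zero class of $\pi_2$ by a connected family of spheres,
possibly branched, which are critical for $\int\abs{H}^2$ under an area
constraint. We have not found the approximation question stated in print.

We answer it completely for even $n\ge4$: \emph{every continuous map is such a
limit} (Theorem~\ref{thm-main} and Corollary~\ref{cor-sphere}). For $n\ge6$ the
approximating surfaces are embedded. They can be kept uniformly Lipschitz when
the given map is Lipschitz, so a bound on the area does not restore any
rigidity. It follows that in a conformally flat manifold of even dimension
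$n\ge 4$, each class of $\pi_2$ contains a single unbranched Willmore sphere,
with no constraint. In an oriented conformally flat 4-manifold, for instance a
hyperbolic one, every homotopy class of maps from every $M$ contains a
conformal Willmore immersion (Theorem~\ref{thm-flat}).

The difficulty is to find enough closed Willmore surfaces. Closed minimal
surfaces are excluded by the maximum principle, and the quaternionic
constructions of \cite{quater} are confined to dimension four. We use the
\emph{adjoint transform} of Ma \cite{Ma}, which exists in every codimension. It
moves each point of a Willmore surface along the mean curvature sphere, subject
to a Riccati equation, and yields a new Willmore surface. In general this
transform is not unique, and we exploit exactly this freedom. Start from a
meromorphic curve in $\C^m$. When the Gauss map of the curve is fixed, the
adjoint transform depends \emph{linearly} on a pair of holomorphic sections,
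and it stays smooth at the poles of the curve. If the Gauss map oscillates
rapidly, the resulting linear space of Willmore surfaces comes close to any
given map.

Two remarks place the method. First, the local formula is not new. Adjoint
transforms of isotropic minimal surfaces were described by Ma, Wang and Wang
\cite{MWW}, who relate them to the pedal surfaces of Dajczer and Vlachos
\cite{DV}. For $m=2$ one recovers the twistor construction
\cite{Friedrich,Ejiri,Montiel}. What we add is a choice of global data that
works in every genus, together with the estimates. Second, the analysis uses
peak sections and uniform transversality, in the manner of Tian \cite{Tian},
Donaldson \cite{Donaldson} and Auroux \cite{Auroux}. The idea of approximating
a map by holomorphic curves with many bubbles appears in Gournay's work
\cite{Gournay}.

Some restriction on $n$ is necessary, since the theorem fails for 2-spheres in
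$\S^3$ (Proposition~\ref{prop-three}). We do not decide the approximation
question for odd $n\ge5$, nor for positive genus in $\S^3$.

Section~\ref{sec-surface} recalls Willmore surfaces and the adjoint transform.
In Section~\ref{sec-pair} we attach a closed Willmore surface to a pair of
holomorphic sections. The approximation theorem and its applications are in
Section~\ref{sec-approx}. The Appendix shows that for $n\ge6$ our surfaces have
no dual surface, so the classical duality theorem cannot replace the adjoint
transform here.

\section{Willmore surfaces and adjoint transforms}
\label{sec-surface}

\subsection{The Willmore functional}

Let $f:M\to\R^n$ be a conformal immersion and $z$ a local coordinate. We write
the induced metric as $E\abs{\dd z}^2$, and extend the Euclidean product
$\<\,,\>$ complex bilinearly. The mean curvature vector is $H=2f_{z\zb}/E$.

\begin{definition}
The \emph{Willmore functional} is $W(f)=\int_M\abs{H}^2\dd A$. An immersion
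which is critical for $W$ under all compactly supported variations is a
\emph{Willmore surface}.
\end{definition}

The Euler--Lagrange equation is local and conformally invariant. So it makes
sense in $\S^n$, and in any conformally flat manifold by means of conformal
charts. There it is the equation for critical points of the $L^2$ norm of the
trace-free second fundamental form.

The \emph{mean curvature sphere} at a point is the 2-sphere or 2-plane tangent
to the surface with the same mean curvature vector. A minimal surface in $\R^n$
is Willmore, and its mean curvature spheres are its tangent planes.

\subsection{Co-touch and the duality theorem}

Consider two conformal immersions $x,f:U\to\R^n$ of a domain $U\subset\C$, with
$x(p)\ne f(p)$ for all $p$. Lift them to the light cone of $\R^{n+1,1}$ by
\[
Y=\Big(\tfrac{1+\abs{x}^2}{2},\tfrac{1-\abs{x}^2}{2},x\Big),\qquad
\widehat Y=\Big(\tfrac{1+\abs{f}^2}{2},\tfrac{1-\abs{f}^2}{2},f\Big).
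\]
Ma \cite[Section 3]{Ma} attaches to the pair a M\"obius invariant $\theta$. It
is a non-zero multiple of $\<Y\wedge Y_z,\widehat Y\wedge\widehat Y_z\>$, and
its vanishing is called the \emph{co-touching} condition.

\begin{theorem}[Ma {\cite[Section 4.3]{Ma}}]
\label{thm-ma}
Let $x,f$ be conformal immersions as above. Suppose that $x$ is Willmore, that
$f(p)$ lies on the mean curvature sphere of $x$ at $p$ for every $p$, and that
$\theta\equiv0$. Then $f$ is Willmore.
\end{theorem}

Such an $f$ is called an \emph{adjoint transform} of $x$. When $x$ is minimal
the conditions take a simple form.

\begin{corollary}
\label{cor-minimal}
Let $x$ be a conformal minimal immersion and $f$ a conformal immersion. Suppose
that $f-x$ is non-zero and tangent to $x$ at every point, and that
$\<x_{\zb},f_z\>=0$. Then $f$ is an adjoint transform of $x$, hence Willmore.
\end{corollary}

\begin{proof}
Put $\delta=f-x$. We have $\<Y,\widehat Y\>=-\abs{\delta}^2/2$ and
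\[
\<Y_z,\widehat Y\>=\<x_z,\delta\>,\quad
\<Y,\widehat Y_z\>=-\<f_z,\delta\>,\quad
\<Y_z,\widehat Y_z\>=\<x_z,f_z\>.
\]
Therefore
\[
\<Y\wedge Y_z,\widehat Y\wedge\widehat Y_z\>
=-\frac{\abs{\delta}^2}{2}
\Big\<x_z-\frac{2\<x_z,\delta\>}{\abs{\delta}^2}\,\delta,\ f_z\Big\>.
\]
The first entry on the right is the reflection of $x_z$ in $\delta^\bot$. This
reflection preserves the tangent plane of $x$ and reverses its orientation. So
it takes $x_z$ to a multiple of $x_{\zb}$, and $\theta=0$. Now apply
Theorem~\ref{thm-ma}.
\end{proof}

\section{Pair of holomorphic sections}
\label{sec-pair}

From now on $M$ is a compact connected Riemann surface of genus $g$, with
canonical bundle $K$, and $n=2m$ with $m\ge2$. We identify $\R^{2m}$ with
$\C^m$ and write $\xi\cdot\xi'=\sum\xi_a\xi'_a$ for $\xi,\xi'\in\C^m$. For maps
$f,h$ into $\C^m$ the symbols $f_z,f_{\zb}$ denote the $\C^m$-valued
derivatives, except inside $\<\,,\>$. In this notation
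\begin{equation}
\label{eq-dictionary}
\<f_z,f_z\>=f_z\cdot\overline{f_{\zb}},\qquad
\<h_{\zb},f_z\>=\tfrac12\,\overline{h'}\cdot f_z
\quad\text{if $h$ is holomorphic}.
\end{equation}
For a conformal map, $E=\abs{f_z}^2+\abs{f_{\zb}}^2$.

\subsection{Basic equations}

Let $L$ be a holomorphic line bundle of degree $k$. The Wronskian
$\Wr(s_1,\dots,s_r)=\det(s_a^{(j)})$ of $r$ holomorphic sections of $L$,
computed in a local coordinate and frame, is a global holomorphic section of
$L^r\otimes K^{r(r-1)/2}$. Put
\[
\Lambda=L^{m-1}\otimes K^{(m-1)(m-2)/2},\qquad
\deg\Lambda=(m-1)\big(k+(m-2)(g-1)\big).
\]
Given $\a=(\a_1,\dots,\a_m)\in H^0(L)^m$, define $N=N(\a)\in H^0(\Lambda)^m$ by
\begin{equation}
\label{eq-N}
N_a=(-1)^a\Wr(\a_1,\dots,\widehat{\a_a},\dots,\a_m),
\end{equation}
where the hat marks an omitted entry. Set $\Omega=\a^{(m-1)}\cdot N$. Expanding
determinants and then differentiating, we get
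\begin{equation}
\label{eq-pairing}
\a^{(i)}\cdot N^{(j)}=
\begin{cases}
0,& i+j\le m-2,\\
(-1)^j\,\Omega,& i+j=m-1.
\end{cases}
\end{equation}

\begin{definition}
We call $\a$ \emph{regular} if $\deg\Lambda>0$ and $N$ has no zero on $M$.
\end{definition}

Let $\a$ be regular. Then $\a,\a',\dots,\a^{(m-2)}$ are independent at each
point, and their common annihilator is $\C N$. Also $\Omega\not\equiv0$.
Otherwise \eqref{eq-pairing} would give $N'\in\C N$, so $N$ would have constant
direction and would trivialize $\Lambda$.

Now take a pair of sections $(u,v)\in\mathcal H:=H^0(L)\oplus H^0(\Lambda)$.
Consider the linear system
\begin{subequations}
\label{eq-system}
\begin{align}
\a^{(j)}\cdot f&=u^{(j)},\qquad 0\le j\le m-2,\label{eq-system1}\\
\bar N\cdot f&=\bar v\label{eq-system2}
\end{align}
\end{subequations}
for an unknown $f\in\C^m$. Equations \eqref{eq-system1} at $p$ say that the
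section $\a\cdot f(p)-u$ vanishes to order at least $m-1$ at $p$. So the system
does not depend on the coordinate or the frames. Its determinant is
$\pm\abs{N}^2\ne0$. Hence it defines a real analytic map
\[
f=f_{u,v}:M\to\C^m,
\]
which depends real linearly on $(u,v)$. The constant map $\xi\in\C^m$
corresponds to the pair $(\a\cdot\xi,\ N\cdot\bar\xi)$.

Introduce the local functions
\[
A=u^{(m-1)}-\a^{(m-1)}\cdot f,\qquad B=v'-N'\cdot\bar f.
\]
Differentiating \eqref{eq-system} gives
\begin{equation}
\label{eq-df}
\begin{aligned}
&\a^{(j)}\cdot f_z=0\ \ (j\le m-3),&\quad
&\a^{(m-2)}\cdot f_z=A,&\quad &\bar N\cdot f_z=0,\\
&\a^{(j)}\cdot f_{\zb}=0\ \ (j\le m-2),&\quad
&\bar N\cdot f_{\zb}=\bar B.&&
\end{aligned}
\end{equation}
Thus $f_{\zb}$ is a multiple of $N$, while $f_z$ is Hermitian orthogonal to
$N$. With \eqref{eq-dictionary} we obtain

\begin{proposition}
\label{prop-conformal}
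The map $f_{u,v}$ is weakly conformal. Its differential vanishes at $p$ if and
only if $A(p)=B(p)=0$.
\end{proposition}

\subsection{The adjoint curve}
\label{subsec-curve}

Suppose that $f=f_{u,v}$ is an immersion, and that $u$ is not a constant linear
combination of $\a_1,\dots,\a_m$. Away from the finitely many zeros of $\Omega$
put
\[
x=f+\frac{A}{\Omega}\,N.
\]
Then $\a^{(j)}\cdot x=u^{(j)}$ for all $j\le m-1$. This is a holomorphic linear
system with determinant $\pm\Omega$, so $x$ is a meromorphic curve in $\C^m$.
It is not constant, because $\a\cdot x=u$. Differentiation gives
$\a^{(j)}\cdot x'=0$ for $j\le m-2$, so $x'\in\C N$. Outside a finite set, $x$
is therefore a conformal minimal immersion, and
\[
f=x+wx'
\]
for a local function $w$. Write
\[
\tau=\pa_z\log\abs{x'}^2,\qquad y=x''-\tau x',\qquad
\gamma=\tau_{\zb}=\frac{\abs{y}^2}{\abs{x'}^2}.
\]
The vector $y$ is Hermitian orthogonal to $x'$, and so is $f_z$ by
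\eqref{eq-df}. Since $f_z=(1+w_z+\tau w)x'+wy$, we find
\begin{gather}
w_z+\tau w=-1,\label{eq-riccati}\\
f_z=wy,\qquad f_{\zb}=w_{\zb}\,x',\qquad
f_{z\zb}=w_{\zb}\,y-\gamma w\,x'.\label{eq-local}
\end{gather}
By \eqref{eq-riccati}, $w\ne0$ on a dense open set. There $f-x$ is a non-zero
tangent vector of $x$, and $\<x_{\zb},f_z\>=0$ by \eqref{eq-dictionary}.
Corollary~\ref{cor-minimal} shows that $f$ is Willmore on this set. By
continuity the Willmore equation holds on all of $M$.

The energy can be read off from \eqref{eq-local}. We have
\[
\abs{f_{z\zb}}^2=\abs{w_{\zb}}^2\abs{y}^2+\gamma^2\abs{w}^2\abs{x'}^2=\gamma E,
\qquad\text{so}\qquad \abs{H}^2=4\gamma/E.
\]
Moreover $\gamma=\pa_z\pa_{\zb}\log\abs{N}^2$. As $N$ has no zero, the integral
of $\gamma$ against the Euclidean area element of $z$ is $\pi\deg\Lambda$. We
have proved

\begin{theorem}
\label{thm-family}
Let $\a$ be regular and $u\notin{\rm Span}_\C\{\a_1,\dots,\a_m\}$. If $f_{u,v}$
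is an immersion, then it is a conformal Willmore immersion of $M$. On a dense
open set it is an adjoint transform of a meromorphic curve in $\C^m$, and
\[
W(f_{u,v})=4\pi(m-1)\big(k+(m-2)(g-1)\big).
\]
\end{theorem}

\begin{remark}
Equation \eqref{eq-riccati} is the co-touching condition. In \cite{Ma} this
condition is a Riccati equation. It becomes linear here because one solution is
known in advance, namely the point at infinity, which lies on every tangent
plane of $x$.
\end{remark}

\begin{example}
\label{exa-twistor}
For $m=2$ we have $N=(-\a_2,\a_1)$ and $\Lambda=L$. System \eqref{eq-system}
says that $f$ is the twistor projection to $\H P^1$ of the holomorphic curve
$[\a_1:\a_2:u:v]$ in $\C P^3$. Such surfaces minimize $W$ in their regular
homotopy class \cite{Friedrich,Montiel}.
\end{example}

\subsection{Immersion and embedding}

\begin{proposition}
\label{prop-generic}
Let $\a$ be regular and $k\ge2g+2m$. For almost every $(u,v)\in\mathcal H$ the
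hypotheses of Theorem~\ref{thm-family} hold. If $m\ge3$, then $f_{u,v}$ is an
embedding for almost every $(u,v)$.
\end{proposition}

\begin{proof}
By Riemann--Roch, $\dim H^0(L)>m$, which takes care of the condition on $u$.
Also by Riemann--Roch, we may prescribe $u$ along any effective divisor of
degree at most $2m-2$, and $v$ along any effective divisor of degree two.

Fix $p$. Choose $u$ with zero $(m-2)$-jet at $p$, and $v$ with $v(p)=0$. Then
$f(p)=0$, so $A(p)=u^{(m-1)}(p)$ and $B(p)=v'(p)$, and these two numbers are
arbitrary. Thus the real linear map $(u,v)\mapsto(A(p),B(p))$ is onto $\C^2$.
The set where $A=B=0$ is therefore a submanifold of real codimension $4$ in
$M\times\mathcal H$. Its projection to $\mathcal H$ has measure zero. Now use
Proposition~\ref{prop-conformal}.

For $p\ne q$, the values $f(p)$ and $f(q)$ can be prescribed independently,
since they are determined by the $(m-2)$-jets of $u$ and the values of $v$ at
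$p$ and $q$. So the condition $f(p)=f(q)$ defines a submanifold of real
codimension $2m$ in $\{(p,q):p\ne q\}\times\mathcal H$. If $2m>4$, its
projection to $\mathcal H$ has measure zero.
\end{proof}

\section{Approximation by adjoint transforms}
\label{sec-approx}

\subsection{Motivation and peak sections}

A constant map $\xi$ comes from the pair $(\a\cdot\xi,N\cdot\bar\xi)$. To
approximate a map $F$, we therefore look for holomorphic sections close to
$\a\cdot F$ and $N\cdot\bar F$. This is possible when $k$ is large, because
holomorphic sections can then be localized at the scale $k^{-1/2}$, on which
$F$ is almost constant. To invert \eqref{eq-system} without loss we also need a
lower bound for $N$ at that scale.

Fix a line bundle $L_1$ of degree one with a Hermitian metric of positive
curvature, and put $L=L_1^k$. The curvature defines a conformal metric on $M$,
with distance $d$. Below, $C$ and $c$ are positive constants which depend only
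on these data and on $m$, and $k$ is large.

By compactness, and after normalizing the metric by a constant factor, there is
$r>0$ with the following property. Each $p\in M$ is the centre of a holomorphic
chart $z$ onto $\{\abs{z}<2r\}$, in which the metric lies between
$\frac14\abs{\dd z}^2$ and $4\abs{\dd z}^2$ and
$\abs{z}/2\le d(p,\cdot)\le2\abs{z}$. On this chart $L_1$ has a holomorphic
frame $\epsilon_p$ with
\[
\ee^{-2\abs{z}^2}\le\abs{\epsilon_p}^2\le\ee^{-\abs{z}^2/2}.
\]
Put $\zeta=\sqrt k\,z$ and $d_k=\sqrt k\,d$. Let $\chi(z)$ be a fixed cut-off
function, equal to $1$ for $\abs{z}\le r$ and to $0$ for $\abs{z}\ge3r/2$. The
next lemma is standard \cite{Tian,Donaldson}.

\begin{lemma}
\label{lem-peak}
For $p\in M$ and $0\le l\le m-2$ there is $\sigma_{p,l}\in H^0(L)$ with
\[
\sup_M\abs{\sigma_{p,l}-\chi\,\zeta^l\epsilon_p^k}\le C\ee^{-ck},
\qquad
\abs{\sigma_{p,l}(q)}\le C\ee^{-c\,d_k(p,q)^2}\quad(q\in M).
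\]
\end{lemma}

\begin{proof}
The form $\omega=\bar\pa(\chi\zeta^l\epsilon_p^k)$ is supported in
$\abs{z}\ge r$, so $\abs{\omega}\le C\ee^{-ck}$. For large $k$ the bundle
$L\otimes K^{-1}$ has curvature bounded below by a positive constant.
H\"ormander's estimate \cite[Ch.~VIII]{Demailly} then gives a section $h$ with
$\bar\pa h=\omega$ and $\|h\|_{L^2}\le C\|\omega\|_{L^2}$. The Cauchy--Pompeiu
formula on discs of radius $k^{-1/2}$ yields
\[
\sup\abs{h}\le C\big(k^{1/2}\|h\|_{L^2}+\sup\abs{\omega}\big)\le C\ee^{-ck}.
\]
Take $\sigma_{p,l}=\chi\zeta^l\epsilon_p^k-h$. The second estimate follows from
the first, because $\abs{\epsilon_p^k}\le\ee^{-\abs{\zeta}^2/4}$ and
$d_k^2\le Ck$ on $M\times M$.
\end{proof}

Choose a maximal set of points $p_1,\dots,p_\nu$ with $d_k(p_i,p_j)\ge1$ for
$i\ne j$. A $d_k$-ball of radius $R\ge1$ contains at most $CR^2$ of them. In
the chart centred at $p_i$ let
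\[
U_i=\{\abs{\zeta}\le2\},\qquad U_i^+=\{\abs{\zeta}\le3\}.
\]
The discs $U_i$ cover $M$, and $U_i^+$ lies within $d_k$-distance $6$ of $p_i$.
\emph{On $U_i^+$ we always use the coordinate $\zeta$ and the frame
$\epsilon_{p_i}^k$.} The norm of this frame lies between $c$ and $1$ there. By
Cauchy's estimates, a bound for a holomorphic section on $U_i^+$ gives bounds
for all its derivatives on $U_i$.

\subsection{Existence of uniformly regular data}

We look for $\a$ in the form
\begin{equation}
\label{eq-alpha}
\a=\sum_{j=1}^\nu\a_{[j]},\qquad
\a_{[j]}=\sum_{l=0}^{m-2}b_{j,l}\,\sigma_{p_j,l},\qquad
b_{j,l}\in\C^m,\ \ \abs{b_{j,l}}\le1.
\end{equation}
By Lemma~\ref{lem-peak},
\begin{equation}
\label{eq-decay}
\sup_{U_i^+}\abs{\a_{[j]}}\le C\ee^{-c\,d_k(p_i,p_j)^2}.
\end{equation}
So $\a$ and all its partial sums are bounded by $C$ on $U_i^+$.

The following is a uniform transversality statement of the kind proved in
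\cite{Donaldson,Auroux}. We give a direct proof using the local lemma of
Erd\H os and Lov\'asz \cite[Ch.~5]{AS}. That lemma says: if each of finitely
many events has probability at most $P$, if each is independent of the family
of all the others except at most $D$, and if $\ee P(D+1)\le1$, then with
positive probability none of them occurs.

\begin{proposition}
\label{prop-uniform}
There is $\eta>0$ such that, for all large $k$, the vectors $b_{j,l}$ can be
chosen with $\abs{N(\a)}\ge\eta$ on every $U_i$.
\end{proposition}

\begin{proof}
Choose the $b_{j,l}$ independently and uniformly in the unit ball of $\C^m$.
Let $R\ge1$; no constant below depends on $R$. Let $\beta_i$ be the sum of
those $\a_{[j]}$ with $d_k(p_i,p_j)\le R$. By \eqref{eq-decay} and Cauchy's
estimates, $N(\beta_i)$ is $C$-Lipschitz on $U_i$, and
\begin{equation}
\label{eq-tail}
\abs{N(\a)-N(\beta_i)}\le C\ee^{-cR^2}\qquad\text{on }U_i.
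\end{equation}

Fix $q\in U_i$. Let $J$ be the $(m-1)\times m$ matrix with rows
$\beta_i(q),\dots,\beta_i^{(m-2)}(q)$. It satisfies $\abs{J}\le C$. Once the
$b_{j,l}$ with $j\ne i$ are given, $J=Tb_i+{\rm const}$. Here $b_i$ is the
matrix with rows $b_{i,l}$, and $T$ is the square matrix of derivatives
$\sigma_{p_i,l}^{(j)}(q)$. By Lemma~\ref{lem-peak}, $T$ is within $C\ee^{-ck}$
of a bounded triangular matrix with diagonal $0!,1!,\dots,(m-2)!$. Hence
$\abs{\det T}\ge1/2$, and the distribution of $J$ has density at most $C$.

By the Cauchy--Binet formula, $\abs{N(\beta_i)(q)}^2$ is the Gram determinant
of the rows of $J$. So $\abs{N(\beta_i)(q)}$ is the product of the distances
from each row to the complex span of the preceding rows. Each of these spans
has real codimension at least $4$ in $\C^m$. The power $-3$ of the distance to
such a subspace has uniformly bounded integral over a fixed ball. Integrating
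over the rows one at a time, beginning with the last, we see that the
expectation of $\abs{N(\beta_i)(q)}^{-3}$ is at most $C$. Therefore
\begin{equation}
\label{eq-prob}
{\rm Prob}\big(\abs{N(\beta_i)(q)}\le t\big)\le Ct^3\qquad(t>0).
\end{equation}

For $t\le1$ let $\mathcal B_i$ be the event that $\abs{N(\beta_i)}\le t$
somewhere on $U_i$. Take a $t$-dense subset of $U_i$ with at most $Ct^{-2}$
points. If $\mathcal B_i$ occurs, then $\abs{N(\beta_i)}\le Ct$ at one of these
points. By \eqref{eq-prob},
\[
{\rm Prob}(\mathcal B_i)\le Ct.
\]
The event $\mathcal B_i$ involves only the $b_{j,l}$ with $d_k(p_i,p_j)\le R$.
So it is independent of the family of all $\mathcal B_{i'}$ with
$d_k(p_i,p_{i'})>2R$, which omits at most $CR^2$ events.

Take $t=R^{-3}$. Fix $R$ so large that the local lemma applies and the right
side of \eqref{eq-tail} is at most $t/2$. This choice does not depend on $k$.
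For some $b_{j,l}$ no $\mathcal B_i$ occurs, and then $\abs{N(\a)}\ge t/2$ on
every $U_i$.
\end{proof}

\subsection{Approximation theorem}

Fix $\a$ as in Proposition~\ref{prop-uniform}. It is regular for large $k$. For
a function $\phi:M\to\C$ and an index $a$, define a holomorphic substitute for
the product $\phi\,\a_a$ by
\[
T_\phi\a_a=\sum_j\phi(p_j)\,(\a_{[j]})_a\ \in H^0(L).
\]
If $\phi$ is $\lambda$-Lipschitz, then \eqref{eq-decay} gives, on $U_i^+$,
\begin{equation}
\label{eq-toeplitz}
\abs{T_\phi\a_a-\phi(p_i)\a_a}
\le C\lambda k^{-1/2}\sum_jd_k(p_i,p_j)\,\ee^{-c\,d_k(p_i,p_j)^2}
\le C\lambda k^{-1/2}.
\end{equation}

Let $F=(F_1,\dots,F_m):M\to\C^m$ be $\lambda$-Lipschitz, with $\lambda>0$.
Denote by $N_a^F\in H^0(\Lambda)$ the section obtained from the Wronskian
\eqref{eq-N} when its first entry, say $\a_{a'}$, is replaced by
$T_{\bar F_a}\a_{a'}$. Put
\[
u=\sum_{a=1}^mT_{F_a}\a_a,\qquad v=\sum_{a=1}^mN_a^F,\qquad f=f_{u,v}.
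\]
For a fixed $i$, the map $f-F(p_i)$ solves \eqref{eq-system} with the data
\[
\tilde u=u-\a\cdot F(p_i),\qquad \tilde v=v-N\cdot\overline{F(p_i)}.
\]
The Wronskian is linear in its first entry. So \eqref{eq-toeplitz} and Cauchy's
estimates show that $\tilde u,\tilde u',\dots,\tilde u^{(m-1)}$ and
$\tilde v,\tilde v'$ are bounded by $C\lambda k^{-1/2}$ on $U_i$. The matrix of
\eqref{eq-system} is bounded in $C^1(U_i)$, and its determinant has modulus at
least $\eta^2$. Hence its inverse is bounded in $C^1(U_i)$, and
\[
\abs{f-F(p_i)}+\abs{f_\zeta}+\abs{f_{\bar\zeta}}\le C\lambda k^{-1/2}
\qquad\text{on }U_i.
\]
Since $\abs{F-F(p_i)}\le C\lambda k^{-1/2}$ on $U_i$ and $\zeta=\sqrt k\,z$, we
get $\abs{f-F}\le C\lambda k^{-1/2}$ and $\abs{\dd f}\le C\lambda$ on $M$.

With $C$ doubled, both estimates survive a sufficiently small change of
$(u,v)$ in the finite dimensional space $\mathcal H$. By
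Proposition~\ref{prop-generic} we can make this change so that
Theorem~\ref{thm-family} applies, and so that $f$ is an embedding when $m\ge3$.
This proves our main result.

\begin{theorem}
\label{thm-main}
Let $M$ be a compact Riemann surface of genus $g$ with a conformal metric, and
let $m\ge2$. There are constants $C$ and $k_0$ with the following property. For
every $\lambda>0$, every $\lambda$-Lipschitz map $F:M\to\R^{2m}$ and every
integer $k\ge k_0$, there is a conformal Willmore immersion $f:M\to\R^{2m}$
with
\begin{gather*}
\sup_M\abs{f-F}\le C\lambda k^{-1/2},\qquad \sup_M\abs{\dd f}\le C\lambda,\\
W(f)=4\pi(m-1)\big(k+(m-2)(g-1)\big).
\end{gather*}
If $m\ge3$, then $f$ can be chosen to be an embedding.
\end{theorem}

Any two metrics on $M$ are comparable, so the choice of metric affects only
$C$. A continuous map into $\S^n$ can be approximated by a smooth one. The
latter misses a point, from which we project stereographically. This gives

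\begin{corollary}
\label{cor-sphere}
Let $n\ge4$ be even. Every continuous map from a compact Riemann surface to
$\S^n$ is a uniform limit of conformal Willmore immersions. For $n\ge6$ it is a
uniform limit of conformal Willmore embeddings.
\end{corollary}

\begin{remark}
The order $W^{-1/2}$ of the error cannot be improved uniformly in $F$, even if
the Willmore equation is dropped. For small $\varepsilon$ take at least
$c\varepsilon^{-2}$ disjoint discs of radius $\varepsilon$ in $M$, with centres
$q_j$. Let $F$ have first component
$\max\{0,\varepsilon-\min_jd(\cdot,q_j)\}$ and all other components zero. Let
$f$ be any immersion with $\abs{f-F}\le\varepsilon/8$.

Since $\abs{f}\le2\varepsilon$ and ${\rm Area}(f)=-\int\<H,f\>\dd A$, we have
${\rm Area}(f)\le4\varepsilon^2W(f)$. The boundary of the $j$-th disc is mapped
outside the ball of radius $\varepsilon/2$ about $f(q_j)$. So Simon's
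monotonicity inequality \cite[Section 1]{Simon} gives
$\varepsilon^{-2}{\rm Area}_j+W_j\ge c$ for the area and the energy of that
disc. Summing over $j$ yields $W(f)\ge c\varepsilon^{-2}$.
\end{remark}

In dimension three the situation is quite different.

\begin{proposition}
\label{prop-three}
If a smooth immersion $F:\S^2\to\S^3$ is a uniform limit of conformal Willmore
immersions, then $F$ is itself Willmore.
\end{proposition}

\begin{proof}
Let $f_j\to F$. By Bryant's theorem \cite{Bryant}, there are points
$P_j\in\S^3$ such that $f_j$ becomes a minimal surface after stereographic
projection from $P_j$. Pass to a subsequence with $P_j\to P$. Outside the
finite set $F^{-1}(P)$, the projection of $F$ from $P$ is then a locally
uniform limit of conformal harmonic maps. So it is a conformal minimal
immersion there. Thus $F$ satisfies the Willmore equation on a dense set, hence
everywhere.
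\end{proof}

\subsection{Conformally flat manifolds}

Uniform approximation preserves homotopy classes. This becomes useful when the
target has topology.

\begin{theorem}
\label{thm-flat}
Let $X$ be a conformally flat manifold of even dimension $n\ge4$, and let
$F:M\to X$ be continuous. Assume one of the following:
\begin{enumerate}
\item[(i)] $F$ induces the trivial homomorphism of fundamental groups;
\item[(ii)] $n=4$ and $X$ is oriented.
\end{enumerate}
Then $F$ is a uniform limit of conformal Willmore immersions. In particular its
homotopy class contains one. This applies to every class in $\pi_2(X)$.
\end{theorem}

\begin{proof}
We may assume that $F$ is smooth. By Liouville's theorem, two conformal charts
of $X$ with values in $\S^n$ differ locally by a M\"obius transformation. Cover
$F(M)$ by finitely many charts and pull these transformations back by $F$. They
form a locally constant cocycle on $M$. It defines a flat bundle
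$\mathcal S\to M$ with fibre $\S^n$, and $F$ defines a section $\widehat F$.

Any section close enough to $\widehat F$, read through the charts, is a map
$M\to X$ close to $F$. This map is a conformal Willmore immersion if the
section is one in the flat trivializations. In case (i) the holonomy of
$\mathcal S$ is trivial, and Corollary~\ref{cor-sphere} finishes the proof.

In case (ii) we use oriented charts and the twistor projection
$\pi:\C P^3\to\H P^1=\S^4$ of Example~\ref{exa-twistor}. Orientation preserving
M\"obius transformations lift canonically to projective transformations of
$\C P^3$. The fibre of $\pi$ through $[s]$ is the projectivization of the
quaternionic line $s\H\cong\C^2$. For a holomorphic map $s$ into
$\C^4\setminus\{0\}$, the surface $\pi[s]$ is immersed exactly where
$s'\notin s\H$, and there it is conformal and Willmore
\cite{Friedrich,Montiel,quater}.

Our cocycle thus defines a flat $\C P^3$-bundle lying over $\mathcal S$. Since
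$H^2(M,\mathcal O^*)=0$, it is the projectivization of a holomorphic vector
bundle $V$ of rank four. The section $\widehat F$ corresponds to a smooth
subbundle $\Pi\subset V$ of rank two. Fix a Hermitian metric on $V$. Constants
may now depend on $V$ and $\Pi$.

Lemma~\ref{lem-peak} holds for $V\otimes L$, with the same proof. Extend a
vector $b\in V_p$ to be constant in a local holomorphic frame of $V$, taken
from a fixed finite family of frames. We get $\sigma_p(b)\in H^0(V\otimes L)$,
linear in $b$, within $C\ee^{-ck}\abs{b}$ of $\chi\,b\,\epsilon_p^k$. Put
\[
s=\sum_j\sigma_{p_j}(b_j),\qquad b_j\in\Pi_{p_j},\quad\abs{b_j}\le1.
\]
Repeat the proof of Proposition~\ref{prop-uniform} with the partial sums of $s$
in place of $N(\beta_i)$. Given the $b_j$ with $j\ne i$, the value of a partial
sum at $q\in U_i$ is an affine function of $b_i\in\Pi_{p_i}\cong\C^2$, and its
linear part is bounded below. So this value has modulus at most $t$ with
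probability at most $Ct^4$, which implies \eqref{eq-prob}. The rest of that
proof is unchanged. We obtain $s$ with $\abs{s}\ge\eta>0$ on $M$, where $\eta$
is independent of $k$.

Since $\Pi$ is smooth, the distance from $\sigma_{p_j}(b_j)(q)$ to
$\Pi_q\otimes L_q$ is at most
\[
Ck^{-1/2}\,d_k(p_j,q)\,\ee^{-c\,d_k(p_j,q)^2}+C\ee^{-ck}.
\]
There are at most $Ck$ points $p_j$. Summing over them, we find that $s(q)$ is
within $Ck^{-1/2}$ of $\Pi_q\otimes L_q$. Hence the section $\pi[s]$ of
$\mathcal S$ converges uniformly to $\widehat F$ as $k\to\infty$.

It remains to remove branch points. For large $k$ the sections of $V\otimes L$
realize every 1-jet at every point. In a local trivialization which is
projectively flat, the condition $s'(p)\in s(p)\H$ has real codimension $4$
among the jets with $s(p)\ne0$. As in Proposition~\ref{prop-generic}, an
arbitrarily small change of $s$ makes $\pi[s]$ an immersion.
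\end{proof}

\renewcommand{\thetheorem}{A-\arabic{theorem}}
\setcounter{theorem}{0}
\section*{Appendix}

Here we compare our surfaces with those covered by the classical duality
theorem. Let $Q$ be the normal part of $f_{zz}$, and $D$ the normal connection.
A Willmore surface is called \emph{S-Willmore} if $Q$ and $D_{\zb}Q$ are
linearly dependent at every point. By the Codazzi equation
$D_{\zb}Q=\frac12E\,D_zH$, this means that $Q$ and $D_zH$ are dependent. Ejiri
\cite{Ejiri} showed that only these surfaces have a dual Willmore surface, and
asked whether every Willmore 2-sphere is among them. Counterexamples of genus
zero were found in \cite{DW,MWW}. Our construction gives embedded ones of every
conformal type and every genus.

\begin{proposition}
If $m\ge3$, no immersion in Theorem~\ref{thm-family} is S-Willmore.
\end{proposition}

\begin{proof}
We keep the notation of Subsection~\ref{subsec-curve}, and compute the
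$\C^m$-components of $Q$ and $D_zH$. Put $\xi=(\pa_z-\tau)(y/E)$. By
\eqref{eq-riccati} and \eqref{eq-local},
\[
Q=E\,\pa_z(f_z/E)=Ew\,\xi-y.
\]
Next, $H=2(w_{\zb}y-\gamma wx')/E$. Differentiating \eqref{eq-riccati} gives
$w_{z\zb}=-\tau w_{\zb}-\gamma w$. Hence, modulo $x'$,
\[
H_z\equiv2w_{\zb}\,\xi-4\gamma w\,y/E.
\]
The normal derivative $D_zH$ differs from $H_z+\abs{H}^2f_z$ by a multiple of
$f_{\zb}=w_{\zb}x'$. As $\abs{H}^2f_z=4\gamma wy/E$, we obtain
\[
D_zH\equiv2w_{\zb}\,\xi\pmod{x'}.
\]
By \eqref{eq-pairing} and $m\ge3$, the vectors $N,N',N''$ are independent where
$\Omega\ne0$. So $x',y,\xi$ are independent outside a finite set. Finally
$w_{\zb}\ne0$ on a dense open set, because $f$ is real analytic and a
non-constant map from $M$ to $\C^m$ is not holomorphic. On the intersection of
these sets, $Q$ and $D_zH$ are independent.
\end{proof}

\end{document}
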